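# A Short Proof of the Linear Runtime of AS* Coding

Claude

*Autonomous unpublished manuscript*

## Abstract

AS* coding encodes a sample from a target distribution $Q$ on $\mathbb R$ using a proposal distribution $P$. Flamich, Markou and Hernández-Lobato (2022) showed that, when $dQ/dP$ is unimodal, its expected runtime is $\mathcal O(D_\infty[Q\|P])+\mathcal O(1)$, where $D_\infty$ is the Rényi $\infty$-divergence. We give an elementary one-page proof of this theorem. We observe that the steps of AS* are the arrivals of a Poisson process which no earlier arrival blocks. A geometric series then gives the expected runtime exactly, and one integral bounds it by $2D_\infty[Q\|P]+1$. The same formula yields the exact worst case, and shows that AS* always takes at least $D_\infty[Q\|P]$ steps on average.

## 1. Introduction

Relative entropy coding (REC; Flamich et al., 2020) lets a learned compression model transmit a continuous latent variable without quantising it. The sender uses shared samples from a proposal $P$ to communicate one sample from a target $Q$. General-purpose methods, such as the Poisson functional representation (Li & El Gamal, 2018), have short codes but need $\exp(D_\infty[Q\|P])$ steps on average.

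Flamich et al. (2022) removed this exponential cost for one-dimensional problems with a unimodal density ratio. Their algorithm, AS* coding, is a form of A* sampling (Maddison et al., 2014). Their main result, Theorem 2 of that paper, states that its expected runtime is linear in $D_\infty[Q\|P]$.

However, the proof is long compared with the statement. It tracks how quickly the search region shrinks and how quickly the upper and lower bounds of the search approach each other, and then optimises over the shape of the density ratio.

In this work, we ask instead which points of the underlying Poisson process the algorithm visits. Whether a point is visited is decided by comparing it with each earlier point separately, so the expected number of visits can be computed directly. Our contributions are:

- We prove the runtime theorem under its original hypotheses, with the bound $2D_\infty[Q\|P]+1$. The proof uses only two textbook properties of Poisson processes.
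- We obtain an exact formula for the expected runtime along the way.
- We deduce the best possible upper bound in terms of $D_\infty[Q\|P]$, and a linear lower bound valid on every unimodal problem.

## 2. Background

**Setting:** Let $Q\ll P$ be probability distributions on $\mathbb R$, where $P$ has a continuous CDF $F$. Write $P|_B$ for $P$ conditioned on $B$. Logarithms are natural. As in Flamich et al. (2022), let

$$r=\frac{dQ}{dP},\qquad r_{\max}=\sup_x r(x),\qquad D_\infty[Q\|P]=\log r_{\max}.$$

We have $r_{\max}\ge 1$ because $\int r\,dP=1$. We assume $r_{\max}<\infty$, since otherwise there is no upper bound to prove.

**Unimodality:** We assume that $r$ is quasiconcave, meaning that $r(x)\ge\min\{r(y),r(z)\}$ whenever $x$ lies between $y$ and $z$. Choose points $z_n$ with $r(z_n)\to r_{\max}$ which converge to some $m\in[-\infty,\infty]$. We call $m$ the mode, and write $I(y)$ for the closed interval between $y$ and $m$. Then

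$$x\in I(y),\ x\ne m\quad\Longrightarrow\quad r(x)\ge r(y).\tag{1}$$

Indeed, for large $n$ such an $x$ lies between $y$ and $z_n$, so $r(x)\ge\min\{r(y),r(z_n)\}\to r(y)$.

**AS\* coding:** The algorithm searches a binary tree. Each node carries an open interval $B$, a sample $X\in B$ and a time $\tau>0$. Its *score* is $r(X)/\tau$ and its *priority* is $\sup_B r/\tau$. Below, $\mathrm{Exp}(\lambda)$ denotes an independent exponential variable of rate $\lambda$.

> **Algorithm 1** (AS* coding).
>
> 1. Set $L=0$. Queue the root, which has $B=\mathbb R$, $X\sim P$ and $\tau\sim\mathrm{Exp}(1)$.
> 2. While some queued node has priority greater than $L$, remove the node $(B,X,\tau)$ of highest priority and *expand* it:
>    - Set $L\leftarrow\max\{L,\,r(X)/\tau\}$.
>    - For each of the two intervals $B'$ into which $X$ splits $B$, create a child with $X'\sim P|_{B'}$ and $\tau'=\tau+\mathrm{Exp}(P(B'))$. Queue it if its priority exceeds $L$.
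> 3. Return the expanded node of highest score, encoded by its position in the tree.

The runtime $T$ is the number of nodes expanded.

Flamich et al. (2022) state this algorithm on a logarithmic scale, using Gumbel values $G=-\log\tau$. Their runtime proof uses the bounding function $\log\sup_B r$, as we do. To see that the two descriptions agree, let $G'$ be a Gumbel variable with location $\log\lambda$, truncated above at $G$. Its CDF is $\exp(-\lambda(e^{-g}-e^{-G}))$ for $g\le G$, which says that $e^{-G'}-e^{-G}\sim\mathrm{Exp}(\lambda)$.

**Poisson processes:** Let $S_1<S_2<\cdots$ be the arrival times of a unit-rate Poisson process, and let $Y_1,Y_2,\dots$ be i.i.d. samples from $P$, independent of the times. We call $(Y_k,S_k)$ the $k$th arrival. We use two standard facts (Kingman, 1993; Devroye, 1986).

- **(P1)** If $P(B)>0$, the first arrival with location in $B$ comes after a wait of law $\mathrm{Exp}(P(B))$, and its location is independent of the wait and has law $P|_B$. The process starts afresh after that arrival.
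- **(P2)** The ratios $S_1/S_k,\dots,S_{k-1}/S_k$ are distributed as $k-1$ i.i.d. uniform variables on $(0,1)$, sorted in increasing order.

## 3. The Runtime of AS* Coding

Our main result contains Theorem 2 of Flamich et al. (2022). To state it, define

$$a(x)=P(I(x))+\frac{1-Q(I(x))}{r_{\max}}.\tag{2}$$

**Theorem 1** (Expected runtime of AS* coding). *If $P$ is continuous and $r=dQ/dP$ is bounded and quasiconcave, then*

$$\mathbb E[T]=\int\frac{dP(x)}{a(x)}\le 2D_\infty[Q\|P]+1.$$

*Proof.* See Appendix A. ∎

**Blocking:** The proof rests on one definition. An earlier arrival can spare AS* from visiting a later one in two ways. It can lie between the later one and the mode, and so cut it out of the search region. Alternatively, it can score so well that the search has already stopped.

**Definition 1** (Blocking). For $j<k$, arrival $j$ *blocks* arrival $k$ if

$$Y_j\in I(Y_k)\qquad\text{or}\qquad \frac{S_j}{S_k}\le\frac{r(Y_j)}{r_{\max}}.$$

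An arrival is *unblocked* if no earlier arrival blocks it.

We will see that $T$ is the number of unblocked arrivals, and that $a(x)$ is the probability that a randomly chosen earlier arrival blocks an arrival at $x$. Cutting makes $a(x)$ at least the $P$-mass between $x$ and the mode, and stopping makes it at least $1/r_{\max}$. The logarithm in Theorem 1 is thus the integral of $1/u$, cut off at $u=1/r_{\max}$.

**Tightness:** Since Theorem 1 gives an identity, it also determines how far the upper bound can be improved. The next result is not needed for Theorem 1.

**Theorem 2** (Tight bounds on the runtime). *Under the assumptions of Theorem 1,*

$$D_\infty[Q\|P]\le\mathbb E[T]\le 1+2\log\frac{1+r_{\max}}{2}.$$

*For every value of $r_{\max}$, there is a pair $Q,P$ which attains the upper bound.*

*Proof.* See Appendix B. ∎

Hence the coefficient $2$ in Theorem 1 is optimal. Moreover, AS* is slow whenever $D_\infty[Q\|P]$ is large, however small the KL divergence may be.

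## 4. Related Work

**Earlier proofs:** The proof in Appendix C of Flamich et al. (2022) is due to Markou (2022). It splits a run at the first sample to enter a superlevel set of $r$, bounds the two stages separately, and then finds a worst-case profile for the widths of these sets. It uses eight lemmas, together with an estimate that the search region shrinks at rate $3/4$. Its last line gives approximately $13.9\,D_\infty[Q\|P]+31.6$.

Flamich (2024, Chapter 5) gave a second proof, which he describes as considerably simpler and tighter than the first. It is the simplest earlier proof we know of. That chapter develops further computational theory of Poisson processes and derives the branch-and-bound samplers from it. We have had access to the introduction of the thesis but not to the text of this chapter, so we cannot compare the arguments line by line or exclude an overlap in technique.

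Our argument needs no shrinkage estimate, no division into stages, no martingale and no conditioning on the returned sample. It does not even use the correctness of A* sampling. By Theorem 2, no bound in terms of $D_\infty[Q\|P]$ alone can improve on the one it yields.

**A\* sampling and Poisson processes:** Realising the search tree on a single Poisson process is due to Maddison et al. (2014) and Maddison (2016). They also showed that A* sampling with one global bound has a geometric runtime. The use of (P2) for that purpose is theirs; see Flamich & Gündüz (2026) for an exposition. Their calculation is the one we would obtain by keeping only the second condition of Definition 1. That a unimodal ratio confines the search to nested intervals around the mode is used by Markou (2022) and Flamich (2023).

**Records and random search trees:** Keeping only the first condition of Definition 1 gives the classical description of a search path in a random binary search tree in terms of records (Devroye, 1988; Seidel & Aragon, 1996). Our contribution is to combine the two conditions into one pairwise test, which lets a single geometric series account for both cutting and stopping.

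**Greedy samplers:** Flamich (2023) and Flamich et al. (2023) construct different algorithms whose runtime on unimodal problems is linear in the KL divergence. The lower bound in Theorem 2 shows that AS* itself has no such guarantee.

## 5. Conclusion

**Summary:** We identified the steps of AS* coding with the unblocked arrivals of a Poisson process. Counting these gives a short proof of the linear runtime theorem, an exact expression for the expected runtime, and the exact worst case.

**Further work:** Flamich et al. (2022) conjectured a linear runtime for AD* coding, which splits each interval at its median under $P$. That search need not follow a single branch, so Lemma 1 below does not apply as it stands. It would be interesting to find a blocking relation for it, and for density ratios with several modes.

## A. Proof of Theorem 1

**Overview:** We first match the steps of AS* with the unblocked arrivals, and then count them. Since $P$ is continuous, almost surely no sample equals $m$ and every interval created has positive mass. We ignore the exceptional null event.

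**Lemma 1** (Steps are unblocked arrivals). *AS\* can be coupled with the arrivals $(Y_k,S_k)$ so that $T$ is the number of unblocked arrivals.*

*Proof.* Suppose a node $(B,X,\tau)$ is expanded. Call the child on the side of $X$ facing $m$ *inner*, and the other child *outer*. By (1), $r\le r(X)$ on the outer child's interval, and its time exceeds $\tau$. Its priority is therefore at most $r(X)/\tau\le L$, and it is never queued.

So AS* moves along the chain $(B_n,X_n,\tau_n)_{n\ge1}$ formed by the root and its successive inner children. Each $B_n$ contains $m$ or has it as an infinite endpoint, so $\sup_{B_n}r=r_{\max}$ by (1). Hence node $n$ is expanded if and only if

$$\frac{r_{\max}}{\tau_n}>\frac{r(X_i)}{\tau_i}\quad\text{for all }i<n.\tag{3}$$

(As the times increase, (3) for node $n$ implies (3) for all earlier nodes.)

We now build this chain from the arrivals. Scan them in order while maintaining a current interval, initially $\mathbb R$. Whenever $Y_k$ falls in the current interval, call $k$ a *record*, split the interval at $Y_k$, and keep the part facing $m$. By (P1), if the current interval is $B$, the next record comes after a wait of law $\mathrm{Exp}(P(B))$ and has an independent location of law $P|_B$. This is how AS* draws the next node of the chain, so we may take $(X_n,\tau_n)$ to be the $n$th record.

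The endpoints of the current interval are always the nearest scanned locations on either side of $m$, or are infinite if there are none. This has two consequences.

1. Arrival $k$ is a record if and only if $Y_j\notin I(Y_k)$ for all $j<k$.
2. For every arrival $j$ there is a record $i\le j$ with $Y_i\in I(Y_j)$, namely $j$ itself or an endpoint of the current interval. By (1), $r(Y_i)/S_i\ge r(Y_j)/S_j$. So testing (3) against the earlier records is the same as testing it against all earlier arrivals.

Thus $k$ is an expanded record if and only if every $j<k$ satisfies both $Y_j\notin I(Y_k)$ and $r_{\max}/S_k>r(Y_j)/S_j$. This says exactly that $k$ is unblocked. ∎

*Proof of Theorem 1.* Let $Y\sim P$ and $U\sim\mathrm{Unif}(0,1)$ be independent. Since $\int_A r\,dP=Q(A)$, definition (2) can be written as

$$a(x)=\mathbb P\big[\,Y\in I(x)\ \text{ or }\ U\le r(Y)/r_{\max}\,\big].\tag{4}$$

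Condition on $Y_k=x$. By (P2), the pairs $(Y_j,S_j/S_k)$ with $j<k$, listed in uniformly random order, are $k-1$ independent copies of $(Y,U)$. By (4), each blocks arrival $k$ with probability $a(x)$. Lemma 1 therefore gives

$$\mathbb E[T]=\sum_{k=1}^\infty\int\big(1-a(x)\big)^{k-1}\,dP(x)=\int\frac{dP(x)}{a(x)}.$$

The two events in (4) have probabilities $|F(x)-F(m)|$ and $1/r_{\max}$, so $a(x)$ is at least as large as each. The second bound gives $1/a\le r_{\max}$. As $F(Y)$ is uniform on $(0,1)$, the first gives

$$\mathbb P\big[1/a(Y)>s\big]\le\mathbb P\big[\,|F(Y)-F(m)|<1/s\,\big]\le 2/s.$$

Hence

$$\mathbb E[T]=\int_0^{r_{\max}}\mathbb P\big[1/a(Y)>s\big]\,ds\le 1+\int_1^{r_{\max}}\frac{2}{s}\,ds=1+2D_\infty[Q\|P].\qquad∎$$

## B. Proof of Theorem 2

Let $w=1/r_{\max}$ and $\nu=P-wQ$. The measure $\nu$ has density $1-wr\ge0$ with respect to $P$. It is therefore nonnegative and has no atoms, and its total mass is $1-w$. Let $u$ and $v$ be its masses to the left and right of $m$. By (2), $a(x)=w+\nu(I(x))$.

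By the probability integral transform, the map $x\mapsto\nu(I(x))$ carries the left and right parts of $\nu$ to Lebesgue measure on $(0,u)$ and $(0,v)$ respectively. Substituting $P=wQ+\nu$ in Theorem 1, we get

$$
\begin{aligned}
\mathbb E[T]&=\int\frac{w}{a}\,dQ+\int_0^u\frac{dz}{w+z}+\int_0^v\frac{dz}{w+z}\\
&=\int\frac wa\,dQ+\log\Big[\Big(1+\frac uw\Big)\Big(1+\frac vw\Big)\Big].
\end{aligned}
$$

The first term lies in $[0,1]$ because $a\ge w$. For the second, note that $(u+v)/w=r_{\max}-1$. Expanding the product, and applying the AM–GM inequality, gives

$$r_{\max}\le\Big(1+\frac uw\Big)\Big(1+\frac vw\Big)\le\Big(\frac{1+r_{\max}}2\Big)^2.$$

This proves both bounds.

Finally, let $P$ be uniform on $(0,1)$, let $Q$ be uniform on the interval of length $w$ centred at $1/2$, and take $m=1/2$. Then $\nu$ vanishes on that interval, so $a=w$ there and the first term equals $1$. By symmetry $u=v$, so the upper bound is attained. ∎
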